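\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\HFh}{\widehat{\mathit{HF}}}
\newcommand{\HFp}{\mathit{HF}^+}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Knot homologies and cyclic branched covers]{Khovanov-Rozansky homology and the Floer homology of cyclic branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lobb showed that Kanenobu's infinite families of knots share their $sl(n)$ and HOMFLY homologies. Greene and Watson told such knots apart by the Heegaard Floer homology of their double branched covers. We construct infinitely many hyperbolic knots on which both kinds of invariant fail: they have the same $sl(n)$ and HOMFLY homologies, and for every $m$ their lifts to the $m$-fold cyclic branched covers have the same full bigraded knot Floer complex. This follows from a theorem about genus one knots whose $0$-surgery contains a non-separating sphere.
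\end{abstract}

\maketitle

\section{Context and results}
We begin with the background, the statements, and the construction of the knots. The proofs occupy Section 2. Section 3 carries the construction into every concordance class.

\subsection{Infinite families of knots}

Kanenobu found infinite families of knots with a common HOMFLY polynomial \cite{Kan}, and further examples of his type are still being found \cite{Mat}. Lobb proved that the homologies of Khovanov and Rozansky \cite{KR1,KR2} are constant on Kanenobu's families, by applying the following theorem to two different bands. We write $U$ for the unknot, and use square and curly brackets for homological and quantum shifts.

\begin{theorem}[Lobb {\cite[Theorem 1.4]{Lobb}}]
\label{lobb}
Let $K_p$ be a knot obtained from the $2$-component unlink by attaching one band, with $p$ extra full twists in the band. Let $H_n$ be unreduced or reduced $sl(n)$ homology, or the equivariant homology with potential $x^{n+1}-(n+1)ax$. Then
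\[ H_n(K_p)\cong H_n(U)\oplus M_p, \qquad\text{where}\qquad M_{p+1}\cong M_p[2]\{-2n\}. \]
\end{theorem}

Hedden and Watson showed that twisting such a band does not change knot Floer homology \cite{HW}. Floer theory becomes much stronger, however, on passing to branched covers. Greene and Watson exhibited Kanenobu knots with the same Khovanov, odd Khovanov and knot Floer homologies whose double branched covers have unbounded correction terms \cite{GW}. The cyclic branched covers of a prime knot determine it \cite{Koj}. For a hyperbolic fibered knot, the knot Floer homologies of its lifts to these covers bound the genus and the dilatation of the monodromy, and so leave only finitely many possibilities for the knot (see \cite{BHS}).

One may therefore hope that the Khovanov-Rozansky homologies, together with the Floer homology of the whole tower of cyclic branched covers, determine a knot up to finite ambiguity. We show that they do not.

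Let $\Sigma_m(K)$ be the $m$-fold cyclic branched cover of $K$, and let $\wt K$ be the preimage of $K$. For a null-homologous knot $L$ in a rational homology sphere $Y$, we write $\CFK(Y,L)$ for the absolutely bigraded knot Floer complex over $\F_2[u,v]$, up to bigraded homotopy equivalence \cite{OSknot,Z1,Z2}. It carries the same information as the filtered complex $\CFK^\infty$. Setting $u=v=0$ gives a complex computing $\HFK(Y,L)$, and setting $v=1$ gives the Heegaard Floer complex of $Y$.

\begin{theorem}
\label{main}
Given an integer $d$, there are hyperbolic ribbon knots $K_1,K_2,\ldots$ of pairwise distinct volumes such that
\begin{enumerate}
\item for every $n$, the unreduced, reduced and equivariant homologies $H_n(K_j)$ are independent of $j$,
\item for every $m\geq 1$, the manifold $\Sigma_m(K_j)$ is an integer homology sphere and $\CFK(\Sigma_m(K_j),\wt K_j)$ is independent of $j$, and
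\item every finite type invariant of order at most $d$ takes the same value on $K_j$ as on the unknot.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor}
The following are also independent of $j$:
\begin{enumerate}
\item the reduced HOMFLY homology of $K_j$;
\item the absolutely graded module $\HFp$ of $\Sigma_m(K_j)$, and of the surgery on $\wt K_j\subset\Sigma_m(K_j)$ with any given non-zero slope, for every $m$;
\item the complex $\CFK(\Sigma_m(P(K_j)),\wt{P(K_j)})$, for every satellite pattern $P$ and every $m$ for which $\Sigma_m(P(K_1))$ is a rational homology sphere.
\end{enumerate}
\end{corollary}

\begin{remark}
These results stop short of colored quantum invariants. In particular they do not decide whether infinitely many knots can share a Kauffman polynomial. Also, the knots $K_j$ have bounded volume.
\end{remark}

\subsection{The knots $K(p_1,\ldots,p_r)$}
\label{construction}

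Our knots have $r$ bands arranged in a cycle, with the end of each band tangled around the next. The pattern is that of the wheels used in the study of finite type invariants \cite{KSA}. Here the end of each band is confined to a solid torus.

A compact orientable $3$-manifold other than a ball is \emph{excellent} if it is irreducible and boundary-irreducible and contains no essential annulus or torus. We use Myers's theorem \cite{Mye}: in a compact connected orientable $3$-manifold without boundary spheres, any non-empty system of disjoint proper arcs is homotopic, relative to its endpoints, to one with excellent exterior.

Fix $r\geq2$, and read indices modulo $r$. Fix also a knot $J$, which will be the unknot in the proof of Theorem \ref{main}.

Take an unknotted circle $R$ split from $J$. Choose points $q_1,\ldots,q_r$ in cyclic order on $R$, and let $e_i\subset R$ be the arc from $q_i$ to $q_{i+1}$. Choose disjoint arcs $s_i$ from $J$ to $q_i$ so that the trivalent graph
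\[ \Gamma=J\cup R\cup s_1\cup\cdots\cup s_r \]
has excellent exterior.

Let $B_i$ be a small ball around $q_i$. The arc $s_i\cup e_i$ crosses $B_i$ in an unknotted arc and then reaches $\partial B_{i+1}$ at a point $x_{i+1}$. Let $\tau_i\cong D^2\times I$ be a thin neighborhood of the part of this arc between its entry into $B_i$ and $x_{i+1}$. Then
\[ V_i=\overline{B_i\setminus\tau_i} \]
is a solid torus with $x_i$ on its boundary. Let $O_i$ be the boundary of a small disc in the interior of $V_i$. Choose an arc $\alpha_i\subset V_i$ from $x_i$ to $O_i$ so that $O_i\cup\alpha_i$ has excellent exterior in $V_i$.

Let $b_i$ be the arc that follows $s_i\cup e_i$ from $J$ to $x_{i+1}$, and then follows $\alpha_{i+1}$ to $O_{i+1}$. Thus $b_i$ runs straight through $B_i$ and ends inside $B_{i+1}$. Thicken each $b_i$ to a narrow band. For $p=(p_1,\ldots,p_r)\in\Z^r$, add $p_i$ full twists to the $i$th band, and let $K(p)$ be the band sum of $J,O_1,\ldots,O_r$ along these bands. There is a ribbon concordance from $J$ to $K(p)$.

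The knots $K_j$ will be chosen among the $K(p)$ with $p_1+\cdots+p_r=0$.

\subsection{Genus one knots with a reducible surgery}

In a branched cover, twisting a band becomes surgery along curves that need not be unknotted. We control these surgeries by the following theorem.

\begin{theorem}
\label{floer}
Let $L$ be a null-homologous knot in a rational homology sphere $Y$, and let $\gamma$ be a knot bounding a genus one Seifert surface in $Y\setminus L$. Suppose that the $0$-surgery $Y_0(\gamma)$ contains a non-separating sphere disjoint from $L$. Then
\[ \CFK(Y_{-1}(\gamma),L)\simeq \CFK(Y,L), \]
compatibly with the natural identification of $\mathrm{Spin}^c$ structures.
\end{theorem}

The closest earlier results are the invariance of $\HFK$ under band twisting in $S^3$, due to Hedden and Watson \cite{HW} and Wang \cite{Wang}, and the computations of Akbulut and Karakurt for boundaries of Mazur manifolds \cite{AK}. The use of twisted coefficients to exploit a non-separating sphere follows Ni \cite{Ni} and Hom and Lidman \cite{HL}. Surgeries that lift to all cyclic covers because linking numbers vanish are familiar from the work of Garoufalidis and Kricker \cite{GK}.

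\section{Proofs}
We first establish three topological facts about $K(p)$, valid for any $J$, and deduce the main results. Theorem \ref{floer} is proved last.

\begin{proposition}
\label{cut}
Cutting any one band of $K(p)$ gives the split link $J\sqcup U$. Moreover, finite type invariants of order less than $r$ agree on $K(p)$ and $J$.
\end{proposition}

\begin{proof}
Suppose that the $i$th band no longer passes through $B_i$. Then the link meets $B_i$ in a single arc. Its closure is $O_i$ with a finger pushed out along $\alpha_i$, which is an unknot. So the arc is trivial in $B_i$. The $(i-1)$st band therefore has a free end, and can be retracted along itself into $J$, whatever its twisting. After this it no longer passes through $B_{i-1}$, and the argument can be repeated.

Now cut the $i$th band. One half retracts into $J$. The other retracts into $O_{i+1}$, which becomes a split unknot. By the previous paragraph the remaining bands retract one after another, leaving $J\sqcup O_{i+1}$.

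For the second statement, choose in each $B_i$ a set of crossing changes that leaves the $i$th band straight and turns the end of the $(i-1)$st band into a small cap near $x_i$. Making these changes in any non-empty collection of the balls unravels all the bands and gives $J$. A finite type invariant of order less than $r$ has vanishing alternating sum over the $2^r$ knots obtained from $r$ disjoint sets of crossing changes \cite{Ohy}. Hence it agrees on $K(p)$ and $J$.
\end{proof}

The set $V_{i+1}\cup\overline{\tau_i\setminus B_i}$ is a solid torus, which the $i$th band enters through a disc on $\partial B_i$. Let $T_i$ be the boundary of this solid torus with the interior of that disc removed, and let $c_i=\partial T_i$. Each $T_i$ is a genus one surface disjoint from $K(p)$ and from all the bands. The circle $c_i$ is a longitude of $V_i$, so
\[ c_i=\partial T_i \text{ is a non-separating curve in the interior of } T_{i-1}. \]
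The surfaces meet only along these circles. We write $Z=T_1\cup\cdots\cup T_r$.

Let $\gamma_i$ be a copy of $c_i$ pushed slightly into $T_i$. It bounds a genus one subsurface of $T_i$. It also bounds a disc $D_i$ cutting across the $i$th band, so $-1$-surgery on $\gamma_i$ changes $p_i$ by one.

\begin{proposition}
\label{surfaces}
\begin{enumerate}
\item Every loop in $Z$ has linking number zero with $K(p)$.
\item Perform surgery on a neighborhood of $Z$ along $\gamma_i$, with the framing given by $T_i$. In the resulting manifold, the torus obtained by capping off the genus one surface bounded by $\gamma_i$ is homologous to an embedded sphere.
\item $H_1(\Sigma_m(K(p)))\cong H_1(\Sigma_m(J))$ for every $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The set $Z$ lies near $R$, so $J$ has a Seifert surface disjoint from it. The bands and the small discs bounded by the $O_i$ also miss $Z$. Together they form a $2$-chain in $S^3\setminus Z$ with boundary $K(p)$.

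(2) Take $i=1$. The surgery turns $T_1$ into the disjoint union of the closed torus $\widehat T$ and a disc bounded by $c_1$. This is a compressing disc for $T_r$. Since $c_1$ is non-separating in $T_r$, compression turns $T_r$ into a disc bounded by $c_r$. We continue in this way through $T_{r-1},\ldots,T_2$, each time using two parallel copies of the disc just obtained. The last disc is embedded, and meets $\widehat T$ exactly in its boundary $c_2$. Compressing $\widehat T$ along it gives the sphere.

(3) The exterior $E$ of the ribbon concordance from $J$ to $K(p)$ is built, up to homotopy, from the exterior $E_J$ of $J$ by adding a $1$-cell $y_i$ for each $O_i$ and a $2$-cell for each band. Of the small discs, the band ending on $O_i$ meets only the one bounded by $O_i$, and does so only along its final portion $\alpha_i$. Its $2$-cell thus imposes a relation
\[ y_i^{k}\,y_i\,y_i^{-k}=\mu_i, \]
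where $\mu_i\in\pi_1(E_J)$ is a meridian. So the cells cancel in pairs and $E_J\to E$ is a homotopy equivalence. It follows that the $m$-fold cover of $S^3\times I$ branched along the concordance has vanishing homology relative to $\Sigma_m(J)$. By duality it is an integer homology cobordism.
\end{proof}

\begin{proposition}
\label{hyp}
The link $K(0,\ldots,0)\cup\gamma_1\cup\cdots\cup\gamma_r$ is hyperbolic.
\end{proposition}

\begin{proof}
Cut the exterior of the link along the pairs of pants coming from the discs $D_i$. A neighborhood of $D_i$ can be stretched along the whole of the $i$th band. This identifies the cut manifold with the exterior of the trivalent graph
\[ G=J\cup\bigcup_i\,(b_i\cup O_i). \]
The copies of the pairs of pants lie at the vertices of $G$, and the remains of the boundary tori are the meridional annuli of its edges.

Each sphere $\partial B_i$ meets $G$ in three points. Cut again along the corresponding pairs of pants. The pieces are the exterior of $\Gamma$ and the exteriors of the $O_i\cup\alpha_i$ in the $V_i$. Each piece is excellent, and its meridional annuli divide its boundary into pairs of pants. By Thurston's hyperbolization theorem \cite{Thu}, each piece has a finite volume hyperbolic structure in which the annuli are cusps and the pairs of pants are totally geodesic thrice-punctured spheres. Every homeomorphism between such spheres is isotopic to an isometry. So, as in \cite{Ada}, the structures glue to a complete finite volume structure on the link complement.
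\end{proof}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{floer}]
Let $J$ be the unknot and take $r>d$ with $r\geq 2$. Each $K(p)$ is then a ribbon knot, and Proposition \ref{cut} gives (3).

By Proposition \ref{hyp} and Thurston's Dehn surgery theorem \cite{Thu}, $K(p)$ is hyperbolic once all the $|p_i|$ are large. Its volume is strictly less than that of the link, and converges to it as $\min_i|p_i|\to\infty$. We may thus choose $K_1,K_2,\ldots$, hyperbolic and of distinct volumes, among the $K(p)$ with $\sum p_i=0$.

By Proposition \ref{cut}, Theorem \ref{lobb} applies to each of the $r$ bands. Increasing any one $p_i$ by one therefore has the same effect on $H_n(K(p))$: the summand complementary to $H_n(U)$ is shifted by $[2]\{-2n\}$. So $H_n(K(p))$ depends only on $\sum p_i$, which gives (1).

For (2), the covers are homology spheres by Proposition \ref{surfaces}(3). Let $K=K(p)$, and let $K'$ be obtained from $K$ by $-1$-surgery on $\gamma_i$. By Proposition \ref{surfaces}(1), a neighborhood of $Z$ lifts to $m$ disjoint homeomorphic copies in $\Sigma_m(K)\setminus\wt K$. The pair $(\Sigma_m(K'),\wt K')$ is obtained from $(\Sigma_m(K),\wt K)$ by $-1$-surgery on the $m$ lifts of $\gamma_i$, one in each copy.

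Perform these surgeries one at a time. At each stage the ambient manifold is a homology sphere, and the copy about to be used is still untouched. In that copy the lift of $\gamma_i$ bounds a genus one surface. After $0$-surgery on the lift, Proposition \ref{surfaces}(2) provides a sphere disjoint from $\wt K$. This sphere is non-separating, because it is homologous to a capped-off Seifert surface. So Theorem \ref{floer} applies at every stage. It follows that $\CFK(\Sigma_m(K(p)),\wt{K(p)})$ is independent of $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Rasmussen's theorem \cite[Theorem 1]{Ras} identifies reduced $sl(n)$ homology, for all large $n$, with reduced HOMFLY homology regraded by $(i,j,k)\mapsto(i+nj,(k-j)/2)$. On any given finite set of trigradings this map is injective for large $n$. So (1) follows from Theorem \ref{main}(1).

The last part of the preceding proof took place in the lifts of a neighborhood of $Z$. These are unaffected by surgery on $\wt K$. The surgeries on the lifts of $\gamma_i$ preserve the Seifert framing of $\wt K$, since the linking numbers vanish. Applying Theorem \ref{floer} with $L$ a small unknot gives (2).

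For (3), the exterior of $K$ lies in that of $P(K)$, and loops in $Z$ are null-homologous there. So a neighborhood of $Z$ lifts to $m$ disjoint copies in $\Sigma_m(P(K))$, away from the branch set, and the same argument applies.
\end{proof}

We turn to Theorem \ref{floer}, and abbreviate $Y_k(\gamma)$ to $Y_k$. Let $W$ be the cobordism from $Y$ to $Y_{-1}$ given by a $-1$-framed $2$-handle along $\gamma$. It contains the cylinder $L\times I$. Its second homology is generated by a torus $\widehat T$ of self-intersection $-1$ that is disjoint from the cylinder. A $\mathrm{Spin}^c$ structure $\s$ on $W$ is determined by its restriction to $Y$ and the odd integer $c(\s)=\langle c_1(\s),[\widehat T]\rangle$.

Counting triangles gives $\F_2[u,v]$-linear chain maps
\[ F_\s:\CFK(Y,L)\longrightarrow\CFK(Y_{-1},L), \]
which are the cobordism maps of $(W,L\times I)$ in \cite{Z1}. We write $\widehat F_\s$ for the induced maps on $\HFK$. The Poincar\'e dual of $L\times I$ vanishes in $H^2(W)$. The grading formulas of \cite{Z2} therefore say that $F_\s$ preserves the Alexander grading and changes the Maslov grading by
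\begin{equation}
\label{degree}
\frac{c_1(\s)^2-2\chi(W)-3\sigma(W)}{4}=\frac{1-c(\s)^2}{4}.
\end{equation}
Let $\Lambda$ be the universal Novikov field over $\F_2$ in a variable $t$. The next proposition uses the sphere, and the one after it uses the genus.

\begin{proposition}
\label{iso}
There are real numbers $a(\s)$ such that
\[ \sum_\s t^{a(\s)}\widehat F_\s:\HFK(Y,L)\otimes\Lambda\longrightarrow\HFK(Y_{-1},L)\otimes\Lambda \]
is an isomorphism.
\end{proposition}

\begin{proof}
Let $\eta$ be a meridian of $\gamma$, and in each of $Y$, $Y_{-1}$, $Y_0$ let $\omega$ be Poincar\'e dual to $\eta$. We use the surgery exact triangle with coefficients twisted by $\omega$:
\[ \cdots\to\HFK(Y,L;\Lambda_\omega)\to\HFK(Y_{-1},L;\Lambda_\omega)\to\HFK(Y_0,L;\Lambda_\omega)\to\cdots. \]
Its maps count triangles weighted by powers of $t$.

This is the triangle of Ai and Peters \cite[Theorem 3.1]{AP}, with a second basepoint recording $L$ as in \cite[Theorem 8.2]{OSknot}. The second basepoint does not affect the proof. Indeed, $L$ misses $\gamma$, so the two basepoints may be placed in the same region of the complement of the three systems of curves describing the surgeries. All the polygon counts required to prove exactness involve only these systems and their small translates.

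The manifolds $Y$ and $Y_{-1}$ are rational homology spheres, so $\omega$ is exact on them. After rescaling generators, their twisted complexes become the untwisted ones tensored with $\Lambda$. The weight of a triangle then depends only on its $\mathrm{Spin}^c$ structure. So the first map has the form in the statement.

By hypothesis, $(Y_0,L)$ is a connected sum $(Y',L)\#(S^1\times S^2)$. The sphere generates $H_2(Y_0)$, and its algebraic intersection with $\eta$ is $\pm1$. The twisted complex of $(Y_0,L)$ therefore has as a tensor factor the twisted complex of $S^1\times S^2$, which is the cone of $1+t^{\pm1}:\Lambda\to\Lambda$ (compare \cite{Ni}). This is acyclic, so the third term of the triangle vanishes.
\end{proof}

\begin{proposition}
\label{vanish}
If $|c(\s)|\geq3$ then $\widehat F_\s=0$.
\end{proposition}

\begin{proof}
Let $X$ be a tubular neighborhood of $\widehat T$ in the interior of $W$. Its boundary is the circle bundle of Euler number $-1$ over the torus, that is, $(-1,0,0)$-surgery on the Borromean rings. The group $\HFh(\partial X)$ has dimension two in each of the degrees $0$ and $1$, and vanishes otherwise; see \cite[Section 8]{OSabs} or \cite[Section 9]{OSknot}. Regard $X$ minus a ball as a cobordism from $S^3$ to $\partial X$. It has $\chi=\sigma=-1$. In the $\mathrm{Spin}^c$ structure $\s|_X$, it sends the generator of $\HFh(S^3)$ to a class $\xi$ of degree
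\[ \frac{5-c(\s)^2}{4}\leq-1. \]
Hence $\xi=0$.

Join $X$ to a collar of $Y$ by a tube missing $L\times I$. This splits $W$ into a cobordism $W_1=(Y\times I)\natural X$, from $Y$ to $Y\#\partial X$, followed by a cobordism $W_2$. The handles of $W_1$ are attached in a small ball in $Y\setminus L$. We may therefore compute its map using diagrams that are connected sums in the region of a basepoint. Under the identification
\[ \HFK(Y\#\partial X,L)\cong\HFK(Y,L)\otimes\HFh(\partial X), \]
the map is $x\mapsto x\otimes\xi$, which is zero. Finally, $\s$ is determined by its restriction to $W_1$. So the composition law \cite{Z1} expresses the single map $\widehat F_\s$ as a composite beginning with this zero map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{floer}]
Consider the chain map
\[ \Phi=\sum_{c(\s)=\pm1}t^{a(\s)}F_\s:\CFK(Y,L)\otimes\Lambda\longrightarrow\CFK(Y_{-1},L)\otimes\Lambda. \]
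It respects $\mathrm{Spin}^c$ structures, and by \eqref{degree} it preserves both gradings. By Propositions \ref{iso} and \ref{vanish}, it becomes a quasi-isomorphism on setting $u=v=0$.

Work in one $\mathrm{Spin}^c$ structure. By Gaussian elimination over $\F_2[u,v]$, replace the two knot Floer complexes by homotopy equivalent finitely generated free complexes $C$ and $C'$ whose differentials vanish modulo $(u,v)$. Then $\Phi$ is invertible modulo $(u,v)$. A bigraded map with this property is invertible, so $C\otimes\Lambda\cong C'\otimes\Lambda$.

It remains to descend to $\F_2$, which we do by the Noether-Deuring argument. The grading-preserving chain maps $C\to C'$ form a finite dimensional $\F_2$-vector space. On this space the determinant of the reduction modulo $(u,v)$ is a polynomial. It is not the zero polynomial, since it does not vanish at $\Phi$. It therefore has a non-zero value over some finite field $\F_{2^k}$, and $C\otimes\F_{2^k}\cong C'\otimes\F_{2^k}$. Restricting scalars gives $C^{\oplus k}\cong C'^{\oplus k}$. These complexes have finite dimensional algebras of grading-preserving endomorphisms, so the Krull-Schmidt theorem applies and $C\cong C'$.
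\end{proof}

\section{Extension of results}

The construction of Subsection \ref{construction} starts from an arbitrary knot $J$, and it produces families of the same kind in every concordance class.

\begin{theorem}
\label{general}
Let $J$ be a knot and $d$ an integer. There are hyperbolic knots $K_1,K_2,\ldots$ of pairwise distinct volumes, each admitting a ribbon concordance from $J$, such that
\begin{enumerate}
\item their unreduced and reduced $sl(n)$ homologies agree for every $n$, as do their reduced HOMFLY homologies,
\item the complexes $\CFK(\Sigma_m(K_j),\wt K_j)$ agree for every $m$ such that $\Sigma_m(J)$ is a rational homology sphere, and in particular for $m=1$ and every prime power $m$, and
\item their finite type invariants of order at most $d$ are those of $J$.
\end{enumerate}
\end{theorem}

All we lack is a replacement for Theorem \ref{lobb}. Wang found one for Khovanov homology using ribbon concordances \cite{Wang}, and we combine his idea with Lobb's exact sequence.

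\begin{proposition}
\label{bandsum}
Let $K_p$ be a knot obtained from the split link $L=J\sqcup U$ by attaching one band, with $p$ extra full twists. Let $H_n$ be unreduced or reduced $sl(n)$ homology over $\C$. Then
\[ H_n(K_p)\cong H_n(J)\oplus M_p, \qquad\text{where}\qquad M_{p+1}\cong M_p[2]\{-2n\}. \]
\end{proposition}

\begin{proof}
The birth of $U$ followed by the saddle is a ribbon concordance, which induces a map $\iota:H_n(J)\to H_n(K_p)$. In the unreduced theory, Kang showed that the reversed concordance induces a left inverse to $\iota$, up to a non-zero scalar \cite{Kang}. For the reduced theory, perform all the moves away from a marked point on $J$. The composite of the two chain maps is then a quasi-isomorphism of bounded complexes of free $\C[x]/(x^n)$-modules. It is thus a homotopy equivalence, and remains one after setting $x=0$. So $\iota$ is injective in both theories.

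By Krasner's description of a full twist (\cite{Kra}, see \cite[Proposition 2.2]{Lobb}), the complex $C_n(K_{p+1})$ is homotopy equivalent to the total complex of
\[ C_n(L)\{1-n\}\xrightarrow{\;x-y\;}C_n(L)[1]\{-1-n\}\xrightarrow{\;S\;}C_n(K_p)[2]\{-2n\}. \]
Here $x$ and $y$ are variables on $J$ and $U$, and $S$ is the saddle map. Let $N$ be the homology of the quotient by the last term, and let $\delta:N\to H_n(K_p)[2]\{-2n\}$ be the connecting map. Then
\[ H_n(K_{p+1})\cong\ker\delta\oplus\operatorname{coker}\delta. \]

We have $H_n(L)=H_n(J)\otimes\C[y]/(y^n)\{1-n\}$. The birth map identifies $H_n(J)$ with the cokernel of $x-y$, and multiplication by $x^{n-1}+x^{n-2}y+\cdots+y^{n-1}$ identifies it with the kernel. This gives an exact sequence
\[ 0\to H_n(J)[1]\{-2n\}\to N\to H_n(J)\to0, \]
and $\delta$ restricts to $\iota$ on the first term. Hence $\operatorname{rank}\delta\geq\dim H_n(J)$, and
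\[ \dim H_n(K_{p+1})=\dim H_n(K_p)+2\dim H_n(J)-2\operatorname{rank}\delta\leq\dim H_n(K_p). \]
Taking mirror images preserves dimensions and reverses the direction of twisting, so the opposite inequality holds as well. Thus $\delta$ has the same image as $\iota$, and $\ker\delta\cong H_n(J)$. The result follows with $M_p=\operatorname{coker}\iota$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Propositions \ref{cut}, \ref{surfaces} and \ref{hyp} hold for every $J$, and Theorem \ref{floer} holds in every rational homology sphere. So the proofs of Theorem \ref{main} and Corollary \ref{cor}(1) apply, with Proposition \ref{bandsum} in place of Theorem \ref{lobb}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ada} C.~Adams, Thrice-punctured spheres in hyperbolic $3$-manifolds, \emph{Trans. Amer. Math. Soc.} 287 (1985), 645--656.

\bibitem{AP} Y.~Ai and T.~Peters, The twisted Floer homology of torus bundles, \emph{Algebr. Geom. Topol.} 10 (2010), 679--695.

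\bibitem{AK} S.~Akbulut and \c{C}.~Karakurt, Heegaard Floer homology of some Mazur type manifolds, \emph{Proc. Amer. Math. Soc.} 142 (2014), 4001--4013.

\bibitem{BHS} J.~Baldwin, J.~Hanselman and S.~Sivek, Ribbon concordance and fibered predecessors, preprint, 2025.

\bibitem{GK} S.~Garoufalidis and A.~Kricker, Finite type invariants of cyclic branched covers, \emph{Topology} 43 (2004), 1247--1283.

\bibitem{GW} J.~Greene and L.~Watson, Turaev torsion, definite $4$-manifolds, and quasi-alternating knots, \emph{Bull. Lond. Math. Soc.} 45 (2013), 962--972.

\bibitem{HW} M.~Hedden and L.~Watson, On the geography and botany of knot Floer homology, \emph{Selecta Math.} 24 (2018), 997--1037.

\bibitem{HL} J.~Hom and T.~Lidman, Dehn surgery and nonseparating two-spheres, \emph{Open Book Ser.} 5 (2022), 145--153.

\bibitem{Kan} T.~Kanenobu, Infinitely many knots with the same polynomial invariant, \emph{Proc. Amer. Math. Soc.} 97 (1986), 158--162.

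\bibitem{Kang} S.~Kang, Link homology theories and ribbon concordances, \emph{Quantum Topol.} 13 (2022), 183--205.

\bibitem{KR1} M.~Khovanov and L.~Rozansky, Matrix factorizations and link homology, \emph{Fund. Math.} 199 (2008), 1--91.

\bibitem{KR2} M.~Khovanov and L.~Rozansky, Matrix factorizations and link homology II, \emph{Geom. Topol.} 12 (2008), 1387--1425.

\bibitem{Koj} S.~Kojima, Determining knots by branched covers, in \emph{Low-dimensional topology and Kleinian groups}, London Math. Soc. Lecture Note Ser. 112 (1986), 193--207.

\bibitem{Kra} D.~Krasner, A computation in Khovanov-Rozansky homology, \emph{Fund. Math.} 203 (2009), 75--95.

\bibitem{KSA} A.~Kricker, B.~Spence and I.~Aitchison, Cabling the Vassiliev invariants, \emph{J. Knot Theory Ramifications} 6 (1997), 327--358.

\bibitem{Lobb} A.~Lobb, The Kanenobu knots and Khovanov-Rozansky homology, \emph{Proc. Amer. Math. Soc.} 142 (2014), 1447--1455.

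\bibitem{Mat} Y.~Matsushima, On infinite knot families with the same HOMFLYPT polynomial, arXiv:2610.16017.

\bibitem{Mye} R.~Myers, Excellent $1$-manifolds in compact $3$-manifolds, \emph{Topology Appl.} 49 (1993), 115--127.

\bibitem{Ni} Y.~Ni, Nonseparating spheres and twisted Heegaard Floer homology, \emph{Algebr. Geom. Topol.} 13 (2013), 1143--1159.

\bibitem{Ohy} Y.~Ohyama, Vassiliev invariants and similarity of knots, \emph{Proc. Amer. Math. Soc.} 123 (1995), 287--291.

\bibitem{OSabs} P.~Ozsv\'ath and Z.~Szab\'o, Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary, \emph{Adv. Math.} 173 (2003), 179--261.

\bibitem{OSknot} P.~Ozsv\'ath and Z.~Szab\'o, Holomorphic disks and knot invariants, \emph{Adv. Math.} 186 (2004), 58--116.

\bibitem{Ras} J.~Rasmussen, Some differentials on Khovanov-Rozansky homology, \emph{Geom. Topol.} 19 (2015), 3031--3104.

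\bibitem{Thu} W.~Thurston, Three-dimensional manifolds, Kleinian groups and hyperbolic geometry, \emph{Bull. Amer. Math. Soc.} 6 (1982), 357--381.

\bibitem{Wang} J.~Wang, The cosmetic crossing conjecture for split links, \emph{Geom. Topol.} 26 (2022), 2941--3053.

\bibitem{Z1} I.~Zemke, Link cobordisms and functoriality in link Floer homology, \emph{J. Topol.} 12 (2019), 94--220.

\bibitem{Z2} I.~Zemke, Link cobordisms and absolute gradings on link Floer homology, \emph{Quantum Topol.} 10 (2019), 207--323.

\end{thebibliography}
\end{document}
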